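\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Linear Representations and a Criterion for Isospectrality]{Linear Representations and a Complete Criterion for Isospectrality of Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

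\begin{abstract}
We attach to every quantum graph a module over the algebra generated by the isometries of the real line and differentiation. Two graphs with self-adjoint Laplacians have the same nonzero spectrum if and only if their modules embed in each other. The pairs given by the theorem of Parzanchevski and Band have isomorphic modules, and we show by example that this is strictly stronger. As an application, any two isospectral graphs with scale-invariant conditions admit a transplantation which is bijective on all eigenspaces outside a set of density zero. For Neumann graphs with commensurable lengths, finite groups account for all isospectral families.
\end{abstract}
\maketitle

\section{Introduction}

Why should two different drums sound the same? Since Kac asked whether a spectrum determines a shape \cite{Kac}, the most successful explanations have come from groups. Sunada obtained isospectral manifolds from subgroups which induce the same permutation representation \cite{Su}, and Gordon, Webb and Wolpert brought his idea to the plane \cite{GWW}. Parzanchevski and Band admitted arbitrary representations. They built a quotient $\Gamma/R$ of a quantum graph $\Gamma$ by a representation $R$, and proved that if a finite group $G$ acts on $\Gamma$, and $R_i$ is a representation of $H_i\le G$, then
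\begin{equation}\label{eq:PB}
\Ind_{H_1}^G R_1\cong\Ind_{H_2}^G R_2\quad\Longrightarrow\quad \Gamma/R_1\text{ and }\Gamma/R_2\text{ are isospectral}
\end{equation}
\cite[theorem 3 and corollary 4]{PB}. Our aim is to weaken this sufficient condition until it becomes necessary.

After reviewing quantum graphs, we show that each of them is a quotient of the real line by a module. The main theorem says that two graphs share their nonzero spectrum exactly when each module embeds in the other. It holds for all edge lengths and all self-adjoint vertex conditions, and assumes no symmetry. The next section builds the embeddings and turns them into transplantations. We then give isospectral graphs which satisfy the new condition but cannot be obtained from \eqref{eq:PB}, and show that no such example exists among Neumann graphs with commensurable lengths. Some open questions close the paper.

\section{Quantum graphs}\label{sec:graphs}

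Our graphs have finitely many edges, of finite positive lengths. Loops and parallel edges are allowed. Each edge gives two \emph{bonds} (directed edges) $b$ and $\bar b$, of the same length $l_b$. Let $\cB$ be the set of bonds and $V=\CC^{\cB}$. On $V$ we have the reversal $(Ja)_b=a_{\bar b}$ and the operator $\ell=\diag(l_b)$. A function $f$ on the graph is a family $f_b:[0,l_b]\to\CC$ with $f_{\bar b}(x)=f_b(l_b-x)$. The vectors $f(0),f'(0)\in V$ list its values and outgoing derivatives at the vertices.

In a \emph{quantum graph} $\Gamma$, homogeneous linear conditions are imposed at the vertices. Together they say that $(f(0),f'(0))$ lies in a subspace $W\subseteq V\oplus V$. We call $(V,J,\ell,W)$ the \emph{datum} of $\Gamma$. It does not change when a vertex whose conditions decouple is split into several vertices. As in \cite{PB}, $\Phi_\Gamma(\lambda)$ is the space of solutions of $-f''=\lambda f$ which obey the vertex conditions, $\sigma_\Gamma(\lambda)$ is its dimension, and $\cH(\Gamma)=\bigoplus_{\lambda\in\CC}\Phi_\Gamma(\lambda)$. Two graphs are \emph{isospectral} if their functions $\sigma$ agree. They have \emph{the same nonzero spectrum} if these agree for $\lambda\neq0$.

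The Laplacian is self-adjoint if and only if $W$ is given by
\begin{equation}\label{eq:sa}
P_Df(0)=0,\qquad P_Nf'(0)=0,\qquad P_Rf'(0)=\Lambda f(0),
\end{equation}
where $P_D,P_N,P_R$ are mutually orthogonal projections with sum $I$, and $\Lambda$ is an invertible self-adjoint operator on the range of $P_R$, extended by zero \cite[theorem 1.4.4]{BK}. We then call $\Gamma$ \emph{self-adjoint}. This property does not depend on the lengths. If also $P_R=0$, we call $\Gamma$ \emph{scale-invariant}, and its eigenvalues are nonnegative. Examples are the Dirichlet condition, and the Neumann condition (continuity, and zero sum of outgoing derivatives). A connected Neumann graph has $\sigma(0)=1$, so for such graphs the nonzero spectrum decides isospectrality. Neumann vertices of degree two are called \emph{dummy} vertices, and we add and remove them freely.

Much is known about isospectral graphs. Rationally independent lengths make a graph audible under suitable assumptions \cite{GS}, and for equilateral graphs the problem reduces to a discrete one \cite{vB}. The quotient construction was developed further in \cite{BPB,BBJL}. Other pairs come from transplanting derivatives \cite{DH}, from $M$-functions \cite{KM}, and from computer search \cite{Pi}. It is pointed out in \cite{BSS} that for some isospectral objects no transplantation is known.

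The results closest to ours are three converse theorems. Pesce showed that Sunada's condition is necessary if isospectrality is required for every invariant metric \cite{Pe}. Brooks found a Sunada-like condition equivalent to isospectrality of regular discrete graphs, and showed that the literal converse of Sunada's theorem fails for them \cite{Br}. Herbrich proved that tiled manifolds which are already transplantable arise from induced representations \cite{He}. We know of no earlier converse which starts from an arbitrary isospectral pair of quantum graphs.

\section{Algebra}\label{sec:algebra}

The isometries of the line act on $C^\infty(\RR)$ through the operators
\[
(\tau_tu)(x)=u(x+t),\qquad (su)(x)=u(-x).
\]
Let $\cA$ be the algebra generated by these and by $\partial=d/dx$. Let $\cO$ be the commutative subalgebra generated by the $\tau_t$ and $\partial$. We identify $p\in\cO$ with the function $p(k)$ defined by $p\,e^{ikx}=p(k)e^{ikx}$. Thus $\tau_t=e^{itk}$, $\partial=ik$, and $\cO$ is the ring of finite sums $\sum_t p_t(k)e^{itk}$ with polynomial coefficients $p_t$ and real \emph{frequencies} $t$. We have
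\[
\cA=\cO\oplus\cO s,\qquad s\,p(k)=p(-k)\,s .
\]
The span $\cH(\RR)$ of all solutions of $-u''=\lambda u$ on the line, $\lambda\in\CC$, is an $\cA$-module.

\begin{defn}\label{def:M}
The \emph{module of} $\Gamma$ is the left $\cA$-module $M_\Gamma$ generated by the entries of a column $u=(u_b)_{b\in\cB}$, with the relations
\begin{align}
su&=DJu, &&\text{where }D=\diag(\tau_{l_b}),\label{eq:r1}\\
(1+s)(\xi u+\eta\,\partial u)&=0 &&\text{for }(\xi,\eta)\in W^0,\label{eq:r2}\\
(1-s)\,\eta u&=0 &&\text{for }(0,\eta)\in W^0.\label{eq:r3}
\end{align}
Here $W^0\subseteq V^*\oplus V^*$ is the annihilator of $W$, written as pairs of row vectors.
\end{defn}

When all graphs under discussion are scale-invariant, one may omit $\partial$ from $\cA$ and $\cO$, and impose \eqref{eq:r2} only for $\eta=0$. Then $M_\Gamma$ is simply a linear representation of the group $\Isom(\RR)$. Our statements and proofs hold in both readings.

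Up to isomorphism, $M_\Gamma$ depends only on the datum, and not on the coordinates in $V$. Dummy vertices do not affect it either. At such a vertex, with outgoing bonds $b$ and $c$, relations \eqref{eq:r2} and \eqref{eq:r3} amount to $u_c=su_b$. Eliminating $u_b$ and $u_c$ gives the presentation for the graph without this vertex.

The next proposition says that $\Gamma$ is a quotient ``$\RR/M_\Gamma$'', in the manner of \cite[definition 1]{PB}. It combines the method of images on networks (see \cite{CF}) with Malgrange's description of solutions as module homomorphisms \cite{Ma}.

\begin{prop}\label{pro:line}
There is an isomorphism $\cH(\Gamma)\cong\Hom_{\cA}(M_\Gamma,\cH(\RR))$ which intertwines the Laplacians.
\end{prop}

\begin{proof}
A homomorphism is a family $(u_b)$ in $\cH(\RR)$ satisfying the relations. Since $\partial^2$ commutes with $\cA$, it is uniquely a sum of such families, each solving $-u''=\lambda u$ for one $\lambda$. For such a family, \eqref{eq:r1} reads $u_{\bar b}(x)=u_b(l_b-x)$. So the $u_b$ are the continuations to $\RR$ of the components $f_b$ of one solution $f$ on the edges of $\Gamma$. A solution $w$ on the line has $(1+s)w=0$ if and only if $w(0)=0$, and $(1-s)w=0$ if and only if $w'(0)=0$. Hence \eqref{eq:r2} and \eqref{eq:r3} say that $(f(0),f'(0))\in W$.
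\end{proof}

In particular, graphs with isomorphic modules are isospectral. For finite-dimensional representations, being isomorphic is the same as embedding in each other. For our modules the two notions differ, and the spectrum detects the second.

\begin{thm}\label{thm:main}
Two self-adjoint quantum graphs $\Gamma_1,\Gamma_2$ have the same nonzero spectrum if and only if each of the $\cA$-modules $M_{\Gamma_1},M_{\Gamma_2}$ embeds in the other.
\end{thm}

The proof is in section \ref{sec:building}. First we compare the theorem with \eqref{eq:PB}. Let a finite group $H$ act on $\Gamma$, and let $R$ be a finite-dimensional representation of $H$. By $\Gamma/R$ we always mean a graph given by the explicit construction of \cite[section 4.2]{PB}, which is as follows.

Add dummy vertices so that no vertex is carried to a neighbor. For a representative $e$ of each orbit of edges, choose a basis $(r_j)$ of the space $R^{H_e}$ fixed by its stabilizer, and take one copy of $e$ for each $r_j$. An $H$-map $r\mapsto\tilde f_r$ from $R$ to functions on $\Gamma$ is encoded by placing $\tilde f_{r_j}|_e$ on the $j$th copy. The vertex conditions of $\Gamma/R$ state that all the $\tilde f_r$ obey those of $\Gamma$. In other words, the datum of $\Gamma/R$ is
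\begin{equation}\label{eq:datum}
\bigl(\Hom_H(R,V),\ J,\ \ell,\ \Hom_H(R,W)\bigr),
\end{equation}
in coordinates which depend on the choices made.

\begin{prop}\label{pro:quot}
$M_{\Gamma/R}\cong M_\Gamma\otimes_{\CC H}R$, where $H$ acts by $u_b\cdot h=u_{h^{-1}b}$.
\end{prop}

\begin{proof}
Let $W^{00}$ be the kernel of $(\xi,\eta)\mapsto\xi$ on $W^0$. Definition \ref{def:M} presents $M_\Gamma$ as the cokernel of an $H$-equivariant map
\[
\cA\otimes(V^*\oplus W^0\oplus W^{00})\longrightarrow\cA\otimes V^*.
\]
The functor $-\otimes_{\CC H}R$ is exact, and $U^*\otimes_{\CC H}R\cong\Hom_H(R,U)^*$ naturally in $U$. It therefore takes $V^*$, the kernel $W^0$ of $V^*\oplus V^*\to W^*$, and $W^{00}$ to the corresponding spaces for \eqref{eq:datum}. So it takes the presentation of $M_\Gamma$ to that of $M_{\Gamma/R}$.
\end{proof}

\begin{cor}\label{cor:PB}
Let finite groups $H_1,H_2$ act on a self-adjoint graph $\Gamma$, and let $R_i$ be a representation of $H_i$. Then $\Gamma/R_1$ and $\Gamma/R_2$ have the same nonzero spectrum if and only if $M_\Gamma\otimes_{\CC H_1}R_1$ and $M_\Gamma\otimes_{\CC H_2}R_2$ embed in each other.
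\end{cor}

\begin{proof}
Neither the module nor the spectrum of $\Gamma/R$ depends on the bases. To apply theorem \ref{thm:main} it is thus enough to know that some bases give a self-adjoint quotient. This is due to \cite{BBJL}, and we recall the reason. Self-adjointness means $W^\perp=\Omega W$, where $\Omega(v,v')=(v',-v)$. With an invariant inner product on $R$, this identity passes to \eqref{eq:datum}, equipped with the Hilbert--Schmidt product. If the $r_j$ are orthogonal, of squared length $[H:H_e]$, the coordinates are orthonormal for this product.
\end{proof}

\begin{rem*}
If $H_i\le G$ and $G$ acts on $\Gamma$, then $M_\Gamma\otimes_{\CC H_i}R_i\cong M_\Gamma\otimes_{\CC G}\Ind_{H_i}^GR_i$. So the hypothesis of \eqref{eq:PB} makes the two modules \emph{isomorphic}, and proposition \ref{pro:line} then recovers \eqref{eq:PB} in full. Neither step needs self-adjointness.
\end{rem*}

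\section{Building the embeddings}\label{sec:building}

\subsection{Intuition}\label{sub:intuition}

Take an interval of length $l$, once with Neumann ends and once with Dirichlet ends. Each module has one $2l$-periodic generator, which is even in the first case and odd in the second. The modules are not isomorphic, since only one graph carries a constant eigenfunction. However, $\tau_\delta-\tau_{-\delta}$ reverses parity, and for irrational $\delta/l$ it embeds each module in the other.

In general $M_\Gamma$ is the cokernel of the secular matrix of $\Gamma$ \cite{KoS}, and the spectrum determines the determinant of this matrix. Following \cite{BG,KS}, we regard the determinant as a polynomial in several variables. Cokernels with the same determinant can differ by Jordan blocks along a hypersurface, and self-adjointness will exclude this. They can also differ in codimension two, which does not obstruct an embedding. The last point is the principle of pseudo-isomorphism in commutative algebra \cite{Bou}.

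\subsection{Method}

Let $\Gamma$ be self-adjoint. In the notation of \eqref{eq:sa}, put
\[
X_\pm=P_D\pm P_N\pm ikP_R-\Lambda,\qquad N=X_++X_-DJ,\qquad F=\det N\in\cO.
\]
Since the lengths are positive and $\Lambda$ is invertible on the range of $P_R$,
\begin{equation}\label{eq:F}
F=\det X_+(k)+(\text{terms of positive frequency}),\qquad\det X_+(0)\ne0.
\end{equation}

\begin{lem}\label{lem:coker}
As an $\cO$-module, $M_\Gamma\cong\cO^{\cB}/\cO^{\cB}N$, where $\cO^{\cB}$ consists of row vectors.
\end{lem}

\begin{proof}
The rule $su=DJu$ is consistent with $s^2=1$, because $D^{-1}JDJ=I$. So \eqref{eq:r1} alone defines the free $\cO$-module on the $u_b$. The other relations are generated by the entries of
\[
P_D(1+s)u,\qquad P_N(1-s)u,\qquad(1+s)(P_R\partial-\Lambda)u.
\]
The sum of these columns is $X_+u+X_-su=Nu$, and each is recovered from the sum by a projection. Each column is fixed or negated by $s$. Hence the $\cO$-span of the entries of $Nu$ is already an $\cA$-submodule.
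\end{proof}

The following fact is essentially known (see \cite{BE}). We prove it in the form we need.

\begin{lem}\label{lem:simple}
At every $k_0\in\CC\setminus\{0\}$, the matrix $N(k)^{-1}$ has at most a simple pole, and
\[
\operatorname{ord}_{k_0}F=\dim\ker N(k_0)=\sigma_\Gamma(k_0^2).
\]
\end{lem}

\begin{proof}
For $k\neq0$, the solutions of $-f''=k^2f$ on the edges are parametrized bijectively by $a\in V$, through
\begin{equation}\label{eq:amp}
f_b(x)=a_be^{ikx}+a_{\bar b}e^{ik(l_b-x)}.
\end{equation}
Here $f(0)=(I+DJ)a$ and $f'(0)=ik(I-DJ)a$, so that
\begin{equation}\label{eq:Na}
N(k)a=P_Df(0)+(ik)^{-1}P_Nf'(0)+\bigl(P_Rf'(0)-\Lambda f(0)\bigr).
\end{equation}
The three terms lie in mutually orthogonal subspaces. Thus $\ker N(k_0)\cong\Phi_\Gamma(k_0^2)$.

By \eqref{eq:F}, $F\not\equiv0$. Near $k_0$ write the Smith form $N=E_1\diag((k-k_0)^{m_j})E_2$, with $E_1,E_2$ holomorphic and invertible. It remains to show that all $m_j\le1$. Otherwise a column $a(k)$ of $E_2^{-1}$ satisfies $a(k_0)\ne0$ and $N(k)a(k)=O((k-k_0)^2)$. Let $f^k$ be the corresponding solution \eqref{eq:amp}. By \eqref{eq:Na}, both $f=f^{k_0}\neq0$ and $h=\frac{d}{dk}f^k|_{k_0}$ obey the vertex conditions. Also $-h''-k_0^2h=2k_0f$. By self-adjointness $k_0^2$ is real, and $-h''-k_0^2h$ is orthogonal to $f$. This is a contradiction.
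\end{proof}

Let $L\subset\RR$ be a finitely generated subgroup containing the lengths, with a $\mathbb Z$-basis $t=(t_1,\dots,t_r)$. The elements of $\cO$ with frequencies in $L$ form a ring $\cO_L$. Since the functions $k^je^{\gamma k}$ are linearly independent,
\[
\cO_L=\CC[k][z_1^{\pm1},\dots,z_r^{\pm1}],\qquad z_j=e^{it_jk},
\]
with independent variables ($k$ is absent if $\partial$ is omitted). This is a Noetherian unique factorization domain. We write $v_p(F)$ for the exponent of a prime $p$ in $F$.

The key step passes from simple poles in one variable to simple poles in all of them. A similar property of definite Hermitian pencils appears in \cite{KV}.

\begin{lem}\label{lem:key}
Let $q$ be the product of the distinct prime factors of $F$ in $\cO_L$. Then $qN^{-1}$ has entries in $\cO_L$.
\end{lem}

\begin{proof}
Write an entry of $N^{-1}$ in lowest terms as $g/h$, so that $h\mid F$. We must show that $h$ is square-free. Suppose that $p^2\mid h$ for a prime $p$.

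For $w\in\cO_L$ and $y\in\CC^r$, let $w(k,y)$ be the result of substituting $z_j=e^{iy_jk}$. If $y$ is real and close to $t$, then $N(k,y)$ belongs to a graph with the same vertex conditions and slightly different lengths. By lemma \ref{lem:simple} for that graph, $g(\cdot,y)/h(\cdot,y)$ has at most simple poles away from $0$. Therefore
\begin{equation}\label{eq:imp}
p(k,y)=0,\ k\ne0\quad\Longrightarrow\quad g(k,y)=0\qquad(y\text{ real, close to }t).
\end{equation}

The function $p(\cdot,t)$ has a zero $k_0\ne0$. Otherwise Hadamard's factorization theorem gives $p=ck^me^{\gamma k}$, so $p$ is a unit times a power of $k$. This is impossible, since $p$ is not a unit and $k\nmid F$ by \eqref{eq:F}.

Choose a closed disc about $k_0$ which avoids $0$, with no zero of $p(\cdot,t)$ on its boundary. For $y$ in a small complex ball about $t$, the function $p(\cdot,y)$ has a constant positive number of zeros $k_j(y)$ in the disc, counted with multiplicity. The product $\prod_jg(k_j(y),y)$ is holomorphic in $y$, since the power sums of its factors are given by contour integrals. By \eqref{eq:imp} it vanishes for real $y$, hence on the whole ball. So the projection to $\CC^r$ of
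\[
\{(k,y): k\ne0,\ p(k,y)=g(k,y)=0\}
\]
contains a ball. But $(k,y)\mapsto(k,z)$ is locally biholomorphic for $k\neq0$, and $p,g$ are coprime. The set thus has complex dimension at most $r-1$, and its projection has measure zero. This contradiction proves the lemma.
\end{proof}

Put $M^L=\cO_L^{\cB}/\cO_L^{\cB}N$. As $\cO$ is a free $\cO_L$-module, lemma \ref{lem:coker} gives a grading
\begin{equation}\label{eq:grading}
M_\Gamma=\bigoplus_{d\in\RR/L}\tau_dM^L,
\end{equation}
in which $s$ takes degree $d$ to degree $-d$.

\begin{lem}\label{lem:structure}
The module $M^L$ is annihilated by $q$. Its localization at a prime $p$ is a vector space of dimension $v_p(F)$ over the fraction field $K_p$ of $\cO_L/p$. Multiplication by an element prime to $F$ is injective on $M^L$.
\end{lem}

\begin{proof}
The first claim is lemma \ref{lem:key}. By that lemma, the Smith form of $N$ over the discrete valuation ring $(\cO_L)_{(p)}$ has only $1$ and $p$ on its diagonal. The entry $p$ occurs $v_p(F)$ times, which gives the second claim. Finally, let $gx=yN$, where $x,y\in\cO_L^{\cB}$ and $g$ is prime to $F$. The denominators of $xN^{-1}=y/g$ divide both $F$ and $g$. They are therefore units, and $x\in\cO_L^{\cB}N$.
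\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We mark the objects attached to $\Gamma_i$ by the index $i$, and let $L$ contain the lengths of both graphs.

Suppose that $M_1$ embeds in $M_2$. After enlarging $L$, the generators of $M_1$ are mapped into $M_2^L$, so $M_1^L$ embeds in $M_2^L$. Localization is exact, and lemma \ref{lem:structure} gives $v_p(F_1)\le v_p(F_2)$ for all $p$. Thus $F_1\mid F_2$, and by lemma \ref{lem:simple}, $\sigma_{\Gamma_1}(\lambda)\le\sigma_{\Gamma_2}(\lambda)$ for $\lambda\ne0$. An embedding in the other direction gives equality.

Conversely, suppose that the nonzero spectra agree. By lemma \ref{lem:simple} and Hadamard's theorem, $F_1=ck^me^{\gamma k}F_2$ for some $c\neq0$, $m\in\mathbb Z$ and $\gamma\in\CC$. By \eqref{eq:F} both $F_i$ have least frequency $0$, which forces $\gamma=0$. Comparing the terms of frequency $0$ at $k=0$ then forces $m=0$. So $F_1=cF_2$.

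Let $\Sigma$ be the set of elements of $\cO_L$ prime to $F_1$. The ring $\Sigma^{-1}\cO_L$ is a principal ideal domain whose primes are the prime factors of $F_1$. By lemma \ref{lem:structure} and the Chinese remainder theorem,
\[
M_i^L\subseteq\Sigma^{-1}M_i^L\cong\bigoplus_{p\mid F_1}K_p^{\,v_p(F_1)}\qquad(i=1,2).
\]
Choose an isomorphism $\Sigma^{-1}M_1^L\to\Sigma^{-1}M_2^L$, and multiply it by an element of $\Sigma$ so that it takes the generators of $M_1^L$ into $M_2^L$. We obtain an injective $\cO_L$-linear map $\theta_0:M_1^L\to M_2^L$. By \eqref{eq:grading} it extends to an injective $\cO$-linear map $M_1\to M_2$ which preserves degrees. The map $s\theta_0s$ is also $\cO$-linear and preserves degrees.

It remains to make the embedding commute with $s$. For $\delta\in\RR$ put
\begin{equation}\label{eq:theta}
\theta=\tau_\delta\,\theta_0+\tau_{-\delta}\,s\theta_0s .
\end{equation}
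Conjugation by $s$ exchanges the two terms, so $\theta$ is $\cA$-linear. Choose $\delta$ of infinite order in $\RR/L$. If $0\ne x\in M_1$, there is a degree $d$ with $x_d\ne0$ and $x_{d+2\delta}=0$. The component of $\theta x$ in degree $d+\delta$ is then $\tau_\delta\theta_0x_d\ne0$. Hence $\theta$ is injective. The embedding of $M_2$ in $M_1$ is obtained in the same way.
\end{proof}

\subsection{Transplantation}

In this subsection the graphs are scale-invariant and $\partial$ is omitted. By a \emph{transplantation} we mean an operator $T:L^2(\Gamma_1)\to L^2(\Gamma_2)$ which takes each $\Phi_{\Gamma_1}(\lambda)$ into $\Phi_{\Gamma_2}(\lambda)$ and has the following form. The graph $\Gamma_2$ is cut into finitely many segments, and on each of them
\[
(Tf)(x)=\sum_{j=1}^nc_j\,f_{b_j}(x+x_j),
\]
where $n$, the constants $c_j,x_j$ and the bonds $b_j$ of $\Gamma_1$ do not depend on $f$. This is Buser's cutting and pasting \cite{Bu}, without the requirement of a common tiling.

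\begin{thm}\label{thm:transplant}
Two scale-invariant graphs have the same nonzero spectrum if and only if there is a transplantation $T$ such that $T:\Phi_{\Gamma_1}(k^2)\to\Phi_{\Gamma_2}(k^2)$ is bijective for all but $o(K)$ values $k\in(0,K]$, as $K\to\infty$. In this case $T$ can also be chosen bijective at every simple nonzero eigenvalue.
\end{thm}

The number of eigenvalues up to $K^2$ grows linearly in $K$, so the exceptions have density zero. We use the following classical count \cite{La}. If the extreme frequencies of a nonzero exponential sum differ by $w$, then the number of its zeros with real part in an interval of length $K$ is $wK/2\pi+O(1)$. Zeros are counted with multiplicity, and the bound is uniform in the interval.

\begin{lem}\label{lem:density}
A square-free $q\in\cO_L$ has $o(K)$ multiple zeros in $(0,K]$.
\end{lem}

\begin{proof}
A prime dividing both $q$ and $q'=dq/dk$ would divide its own derivative. It would then have no zeros, contrary to the count above. So $q$ and $q'$ are coprime, and their common zero set in $(\CC^\times)^r$ has dimension at most $r-2$ (it is empty if $r=1$). The unit torus is totally real, so it meets this set in a compact real algebraic set $Z$ of real dimension at most $r-2$.

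Let $z(k)=(e^{it_jk})_j$. The set $Z'=Z\cdot z([0,1])$ is compact and has measure zero in the torus. The flow $z(k)$ is equidistributed, so $\{k\in[0,K+1]:z(k)\in Z'\}$ has measure $o(K)$. This set contains $[k_0,k_0+1]$ for every multiple zero $k_0\in(0,K]$. By the count above these intervals have bounded overlap, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:transplant}]
By proposition \ref{pro:line}, an $\cA$-linear map $\theta:M_2\to M_1$ induces a map $T:\cH(\Gamma_1)\to\cH(\Gamma_2)$ which respects eigenvalues. We first check that it is a transplantation. By lemma \ref{lem:coker}, each component of $Tf$ is a fixed combination of translates of the continuations $u_b$ of the $f_b$. With $S=P_N-P_D$, the relations of $M_1$ give
\[
u_b(-x)=\sum_cS_{bc}\,u_c(x),\qquad u_b(x)=\sum_cS_{\bar bc}\,u_c(x-l_b).
\]
The first rule removes negative arguments. The second lowers an argument $x>l_b$ by at least the shortest edge length, and keeps it positive. After finitely many steps, on finitely many segments, only values of $f$ on the edges remain.

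Now assume that the nonzero spectra agree, so that $F_1=cF_2$, and let $q$ be as in lemma \ref{lem:key}. For $k_0>0$ let $\fm\subset\cO_L$ be the kernel of evaluation at $k_0$. The space $\Phi_{\Gamma_i}(k_0^2)\cong\ker N_i(k_0)$ is dual to the \emph{fiber} $M_i^L/\fm M_i^L$. For $\theta_0\in\Hom_{\cO_L}(M_2^L,M_1^L)$, write $\theta_0(k_0)$ for the induced map of fibers. If $\theta$ is defined by \eqref{eq:theta}, then $T$ acts on $\Phi_{\Gamma_1}(k_0^2)$ by the transpose of
\begin{equation}\label{eq:fiber}
e^{i\delta k_0}\,\theta_0(k_0)+e^{-i\delta k_0}\,(s\theta_0s)(k_0).
\end{equation}

Call $k_0>0$ \emph{regular} if it is a simple zero of $q$. Then exactly one prime $p\mid F_1$ vanishes at $k_0$, and it does so to first order. By lemma \ref{lem:simple} both fibers have dimension $m=v_p(F_1)$. By lemma \ref{lem:structure}, $(M_i^L)_\fm$ is a module of rank $m$ over the local domain $(\cO_L/p)_\fm$. By Nakayama's lemma it has $m$ generators, so it is free. The two localizations are therefore isomorphic. Clearing denominators, we find a $\theta_0$ for which $\theta_0(k_0)$ is bijective.

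Let $\psi_1,\dots,\psi_n$ generate the $\cO_L$-module $\Hom_{\cO_L}(M_2^L,M_1^L)$. We have shown that for each regular $k_0$, $\det\sum_jc_j\psi_j(k_0)$ is a nonzero polynomial in $(c_j)\in\CC^n$. There are countably many such $k_0$, so a single $\theta_0=\sum c_j\psi_j$ is bijective on all their fibers. For this $\theta_0$ the determinant of \eqref{eq:fiber} is a nonzero Laurent polynomial in $e^{i\delta k_0}$, and it vanishes for only countably many $\delta$. Hence some $\delta$ makes $T$ bijective at all regular points. These include every $k_0$ with $\sigma_{\Gamma_1}(k_0^2)=1$. Where $q\neq0$ both eigenspaces are zero, and lemma \ref{lem:density} bounds the number of remaining points.

Finally, suppose that the nonzero spectra differ. Then $v_p(F_1)\ne v_p(F_2)$ for some prime $p$. The zeros of $p$ are real, because the eigenvalues are nonnegative, so their number in $(0,K]$ grows linearly. Apply lemma \ref{lem:density} to the product of the distinct prime factors of $F_1F_2$. It shows that at all but $o(K)$ of these zeros $\sigma_{\Gamma_i}(k^2)=v_p(F_i)$ for $i=1,2$. At such points no map between the eigenspaces is bijective.
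\end{proof}

\subsection{Remarks}

\subsubsection{}
The eigenvalue $0$ cannot be included in theorem \ref{thm:main}, as the two intervals of section \ref{sub:intuition} show. Full isospectrality is equivalent to mutual embedding together with $\sigma_{\Gamma_1}(0)=\sigma_{\Gamma_2}(0)$.

\subsubsection{}
When $P_R\ne0$, the maps of eigenfunctions induced by our embeddings may involve derivatives as well as translations. Doyle and Herbrich used transplantation of derivatives to construct explicit isospectral pairs \cite{DH}.

\section{Examples beyond finite groups}\label{sec:example}

Fix $l_1,l_2>0$. Let $Y$ be the tree with two vertices $v,w$ of degree three, joined by an edge of length $l_2$. At $v$ there are two pendant edges, $vv'$ of length $l_1$ and $vv''$ of length $l_1+l_2$. At $w$ there are two pendant edges of length $l_1$. Let $\Gamma_1$ consist of two copies of $Y$ glued at $v'$ and at $w$. Let $\Gamma_2$ consist of two copies glued at $v$ and at $v''$. All vertex conditions are Neumann, and both graphs are connected.

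\begin{thm}\label{thm:example}
The graphs $\Gamma_1$ and $\Gamma_2$ are isospectral. If $l_1/l_2$ is irrational, then $M_{\Gamma_1}\not\cong M_{\Gamma_2}$. In that case they are not quotients $\Gamma/R_1$, $\Gamma/R_2$ as in \eqref{eq:PB}, for any finite group and any quantum graph $\Gamma$.
\end{thm}

\begin{proof}
Let $\varphi:\RR\to\CC$ be additive. It defines a homomorphism $\cO\to\CC$ by $\tau_t\mapsto e^{i\varphi(t)}$ and $k\mapsto1$. For a scale-invariant graph, let $d_\Gamma(\varphi)$ be the corank of the image of $N$. By lemma \ref{lem:coker} it equals $\dim\CC\otimes_{\cO}M_\Gamma$, so it is an invariant of the module. By \eqref{eq:amp} and \eqref{eq:Na}, it counts the solutions of $-f''=f$ when each edge is given the complex length $\varphi(l_b)$. For $\varphi(t)=kt$ with $k>0$, it equals $\sigma_\Gamma(k^2)$.

Put $\alpha=\varphi(l_1)$, $\beta=\varphi(l_2)$, $\gamma=\alpha+\beta$, and
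\[
h=\cos\gamma-\sin\alpha\sin\beta=\cos\alpha\cos\beta-2\sin\alpha\sin\beta .
\]
Write $[x]$ for $1$ if $x=0$, and for $0$ otherwise. Split the solutions on $\Gamma_i$ into even and odd ones under the exchange of the two copies. This gives $d_{\Gamma_i}=d_Y+d_{Y_i}$, where $Y_i$ is $Y$ with Dirichlet conditions at the two glued vertices.

The graph $Y_1$ falls apart into two Dirichlet--Neumann edges, each contributing $[\cos\alpha]$, and a star centered at $v$. Measured from the leaves, a solution on the star is $A\sin x$, $B\sin x$, $C\cos x$, where
\[
A\sin\alpha=B\sin\beta=C\cos\gamma,\qquad A\cos\alpha+B\cos\beta-C\sin\gamma=0 .
\]
The determinant of this system is $\pm h\sin\gamma$. We claim that its solution space has dimension at most one. If none of $\sin\alpha,\sin\beta,\cos\gamma$ vanishes, a solution is determined by its value at $v$. Otherwise this value is zero, and only the unknowns multiplying a vanishing factor can be nonzero. There are at most two of them, since $\sin\alpha=\sin\beta=0$ implies $\cos\gamma\neq0$, and the last equation is a nontrivial condition on them. This proves the claim, and
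\[
d_{Y_1}=2[\cos\alpha]+[h\sin\gamma].
\]

In $Y_2$ the edges $vv'$ and $vv''$ contribute $[\cos\alpha]$ and $[\sin\gamma]$. What remains is a star centered at $w$. Its solutions which are odd under the exchange of the two equal pendant edges contribute $[\cos\alpha]$. The even ones satisfy $A\cos\alpha=B\sin\beta$ and $2A\sin\alpha=B\cos\beta$, a nonzero system with determinant $\pm h$. Therefore
\[
d_{Y_2}=2[\cos\alpha]+[\sin\gamma]+[h],\qquad\text{and}\qquad d_{\Gamma_2}-d_{\Gamma_1}=[\sin\gamma]\,[h].
\]

If $\sin\gamma=0$, then $\sin\beta=-\cos\gamma\sin\alpha$, and $h=\pm(1+\sin^2\alpha)$. This is not zero for real $\alpha$. Hence the positive spectra agree, and so the two connected Neumann graphs are isospectral. If $l_1/l_2$ is irrational, there is an additive $\varphi$ with $\sin\alpha=i$ and $\beta=-\alpha$. For this $\varphi$ we have $d_{\Gamma_2}-d_{\Gamma_1}=1$, so the modules are not isomorphic. The last claim follows from the remark after corollary \ref{cor:PB}.
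\end{proof}

Thus mutual embedding cannot be replaced by isomorphism in theorem \ref{thm:main}. Since isomorphism is transitive, no chain of applications of \eqref{eq:PB} connects these two graphs either.

\section{Commensurable lengths}\label{sec:finite}

The example needed two rationally independent lengths. With only one, the finite quotient construction is complete.

\begin{thm}\label{thm:finite}
Let $\Gamma_1,\dots,\Gamma_m$ be isospectral graphs with Neumann conditions, except possibly for Dirichlet conditions at some leaves. Assume that all their edge lengths are commensurable. Then there are a finite group $H$, a connected Neumann graph $\Gamma$ on whose edges $H$ acts freely, and a representation $R$ of $H$, such that each $\Gamma_i$ is $\Gamma/R$ for a suitable basis of $R$, up to dummy vertices and the splitting of decoupled vertices.
\end{thm}

\begin{proof}
Choose $l$ so that all lengths are multiples of $2l$, and cut the graphs into edges of length $l$. Color the vertices alternately black and white, the original ones being black. By Weyl's law all the graphs now have the same number $n$ of edges. Orient these from black to white. A function on $\Gamma_i$ is then a map $f:[0,l]\to\CC^n$, and the vertex conditions read
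\begin{equation}\label{eq:PQ}
(I-P_i)f(0)=P_if'(0)=0,\qquad(I-Q_i)f(l)=Q_if'(l)=0 .
\end{equation}
Here $P_i$ is the orthogonal projection onto the vectors which are constant around each black vertex and zero at Dirichlet leaves. Likewise $Q_i$ is defined by the white vertices. These have degree two, so $Q_i$ has rank $n/2$.

By Jordan's theorem on two projections (see \cite{Ha}), $\RR^n$ is an orthogonal sum of lines and planes invariant under $P_i$ and $Q_i$. On a line the pair acts as $(\epsilon,\epsilon')\in\{0,1\}^2$. Let $n_{\epsilon\epsilon'}$ count these lines. On a plane, both project onto lines, which meet at an angle $\omega\in(0,\pi/2)$.

Problem \eqref{eq:PQ} splits accordingly. A line gives an interval with Neumann or Dirichlet ends. On a plane, in suitable coordinates, $f=(A\cos kx,B\sin kx)$, and the conditions at $l$ are
\[
A\cos kl\,\sin\omega=B\sin kl\,\cos\omega,\qquad A\sin kl\,\cos\omega=B\cos kl\,\sin\omega .
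\]
They give simple eigenvalues at $kl\equiv\pm\omega\pmod\pi$. Substituting $f=(A,Bx)$ shows that a plane has no eigenvalue $0$. Hence the multiplicities at $kl=0$, $\pi$ and $\pi/2$ are $n_{11}$, $n_{11}+n_{00}$ and $n_{10}+n_{01}$, and the multiplicity at $kl=\omega$ is the number of planes with angle $\omega$. Finally, the rank of $Q_i$ determines $n_{01}$. All the pairs therefore have the same decomposition, and there are orthogonal matrices $U_i$ with
\[
P_i=U_iP_1U_i^{T},\qquad Q_i=U_iQ_1U_i^{T}.
\]

We now use the monodromy group of a map, as in \cite{JS}. Let $g_\bullet$ be the signed permutation matrix which permutes cyclically the edges at each black Neumann vertex of $\Gamma_1$, and negates the edge at each Dirichlet leaf. Let $g_\circ$ exchange the two edges at each white vertex. The averages of the cyclic groups $H_\bullet=\langle g_\bullet\rangle$ and $H_\circ=\langle g_\circ\rangle$ are $P_1$ and $Q_1$. Let $H=\langle g_\bullet,g_\circ\rangle$, a finite group, and let $R=\CC^n$. Let $\Gamma$ be the Neumann graph with vertices $H/H_\bullet\sqcup H/H_\circ$ and, for each $h\in H$, an edge of length $l$ from $hH_\bullet$ to $hH_\circ$. It is connected, and $H$ acts freely and transitively on its edges.

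An $H$-map $r\mapsto\tilde f_r$ has the form $\tilde f_r|_h=r^Thf$ for a unique $f:[0,l]\to\CC^n$. The Neumann conditions at the vertex $H_\bullet$, for all $r$, say that $hf(0)=f(0)$ for $h\in H_\bullet$, and that $\sum_{h\in H_\bullet}hf'(0)=0$. Together with those at $H_\circ$, they are \eqref{eq:PQ} for $i=1$. Take the columns of $U_i^T$ as the basis of $R$. The edges of $\Gamma/R$ then carry the components of $U_if$, and the conditions on $U_if$ are exactly \eqref{eq:PQ} for $\Gamma_i$.
\end{proof}

The theorem applies to equilateral graphs built on connected cospectral regular graphs, whether or not they come from Sunada's method. This does not conflict with \cite{Br}, since here $H$ may fix vertices and the basis of $R$ is allowed to vary.

\section{Summary and open questions}

Every quantum graph $\Gamma$ is the quotient of the line by a module $M_\Gamma$. Isomorphic inductions in a finite group yield isomorphic modules. For self-adjoint graphs, the weaker relation of mutual embedding is equivalent to equality of the nonzero spectra. The two relations agree for connected Neumann graphs with commensurable lengths, and can differ as soon as there are two independent lengths. We have not settled the following questions.

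\begin{itemize}
\item For Neumann graphs, can the transplantation in theorem \ref{thm:transplant} be made bijective at every nonzero eigenvalue?
\item Parzanchevski and Band ask whether one can decide if two isospectral objects are quotients of a common one \cite[section 7]{PB}. The graphs of theorem \ref{thm:finite} always are, and theorem \ref{thm:example} gives an obstruction in general. Is isomorphism of the modules the only obstruction?
\item Is there an analogue of theorem \ref{thm:main} for polygonal drums, with the isometries of the plane in place of those of the line?
\end{itemize}

\end{document}
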